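# Single-atom spontaneous emission in a finite atomic chain: end effects with full retardation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the lifetime, frequency shift and radiation pattern of one excited atom at an arbitrary site of a chain of $N$ polarizable atoms. The retarded dipole interaction between all pairs is kept. We obtain explicit formulas with a proved error $O(N^{-2})$ for longitudinal and $O(1/(N\ln^2N))$ for transverse dipoles. They hold uniformly in the position, also when the chain guides light. At the edge of the Brillouin zone we find the exact coefficient in the $N^{-3}$ law for subradiant line widths. For small spacing it tends to $2\ln2/(7\zeta_R(3))\approx0.165$, where $\zeta_R$ is Riemann's function, instead of the value $1/4$ given by the usual sine ansatz. An atom tuned to such a resonance has a lifetime proportional to $N^2$.

## 1. INTRODUCTION

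An excited atom in a chain radiates differently near the ends than in the middle. Krutitsky and Audretsch [1] described this surface effect through local field factors. They computed these numerically, and analytically for electrostatic coupling to one or two neighbours.

Much has since been learned about long-range coupling. Semi-infinite arrays can be solved by the Wiener-Hopf method [2]. Hadad and Steinberg [3] obtained in this way the Green function of the semi-infinite dipole chain, with its guided waves and its slowly decaying continuous-spectrum wave. For long finite arrays, Thompson, Linton and Porter [4] combined two semi-infinite solutions into an approximation scheme.

A finite chain also has subradiant modes with widths proportional to $N^{-3}$ [5]. The coefficient is known for atoms coupled to an ideal waveguide [6]. In free space, Zhang and Mølmer [7] derived the exponent perturbatively, and oscillations with $N$ have been traced to a second guided wave [7,8]. Recent analytical expressions for the coefficient rest on a sine ansatz for the mode [9] or on nearest-neighbour hopping [10].

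Below we solve the finite, fully retarded problem with error estimates. The results that are new, to our knowledge, are:

- the position-dependent emission formulas (4.1) and (5.2), with uniform error bounds;
- the exact free-space subradiant widths (4.7);
- the resonant lifetime profile (4.9).

Two tools come from the theory of Toeplitz matrices: the reduction to equations for the two ends [11], and the division of the symbol by its zeros [12]. The eigenvalue theorems of [12] assume smooth symbols, whereas ours is singular on the light line and, for transverse dipoles, unbounded.

Section 2 formulates the model and Section 3 solves for the local field. Section 4 treats lifetime and shift, Section 5 the angular distribution. Section 6 states the range of validity.

## 2. THE BASIC EQUATIONS

The sites $1,\dots,N$ have spacing $a_0$. The emitter occupies site $j$ and has frequency $\omega_0=ck$ and free lifetime $\tau_0$. We put $j'=N+1-j$ and $\beta=ka_0$, and assume $0<\beta<\pi$. The other atoms have resonance frequency $\omega_h$, width $\Gamma_h$ and isotropic polarizability

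$$\alpha=\frac{3}{2k^3}\,\frac1{x-i},\qquad x=\frac{2(\omega_h-\omega_0)}{\Gamma_h}.$$

Transverse ($\perp$) and longitudinal ($\parallel$) dipoles decouple. In units of $2k^3/3$ the couplings are $g_0=i$, $g_{-n}=g_n$ and, for $n\ge1$,

$$g_n^\perp=\frac32e^{i\beta n}\Big[\frac1{\beta n}+\frac{i}{(\beta n)^2}-\frac1{(\beta n)^3}\Big],\qquad 
g_n^\parallel=3e^{i\beta n}\Big[\frac1{(\beta n)^3}-\frac{i}{(\beta n)^2}\Big].\tag{2.1}$$

Let $\mathbf g=(g_{l-n})_{l,n=1}^N$, and define $p$ and $G_j$ by

$$\sum_n(x\delta_{ln}-g_{l-n})\,p_n=\delta_{lj},\qquad G_j=p_j .\tag{2.2}$$

The rows $l\ne j$ are the local field equations. They show that $p_l/p_j$ is the dipole induced at site $l$ by a unit dipole at site $j$. Row $j$ shows that the field acting back on this unit dipole is $X_j=x-1/G_j$.

We use the Weisskopf-Wigner approximation, that is, lowest order in $1/\tau_0$ at fixed $N$. The lifetime and the resonant shift relative to free space are then [13]

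$$\frac{\tau_0}{\tau_j}=\operatorname{Im}X_j=\frac{\operatorname{Im}G_j}{|G_j|^2},\qquad \Delta_j=-\frac{\operatorname{Re}X_j}{2\tau_0}.\tag{2.3}$$

For a dipole at angle $\theta_d$ to the chain, $X_j=X_j^\perp\sin^2\theta_d+X_j^\parallel\cos^2\theta_d$. An eigenvalue of $\mathbf g$ describes a mode of the chain of $N$ host atoms, and its imaginary part is the width of that mode in units of $\Gamma_h$.

## 3. THE LOCAL FIELD IN A FINITE CHAIN

### 3.1. Dispersion of the infinite chain

Direct integration verifies that for $n\ge1$

$$g_n=\int_{-i\beta}^{-i\beta+\infty}W(t)e^{-nt}dt,\qquad W^\parallel=\frac{3(\beta^2+t^2)}{2\beta^3},\qquad W^\perp=\frac{3(\beta^2-t^2)}{4\beta^3}.\tag{3.1}$$

Hence $E(z)=\sum_{n\ge1}g_nz^n$ is analytic off the ray $e^{-i\beta}[1,\infty)$. Near the branch point it equals $-W(-i\beta)\ln(1-ze^{i\beta})$ plus a continuous function. The logarithm is present only for $\perp$. We define

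$$\Omega(z)=i+E(z)+E(1/z),\qquad m(z)=x-\Omega(z),$$

and also write $\Omega(q)$, $m(q)$ for $z=e^{iq}$.

Deform the path in (3.1) to $[-i\beta,0]\cup[0,\infty)$. This gives $\operatorname{Im}g_n=\int_0^\beta W(iq)\cos nq\,dq$, which also holds for $n=0$. Thus $\operatorname{Im}\Omega(q)=\pi W(iq)>0$ in the light cone $|q|<\beta$, and $\Omega$ is real outside it.

It follows that $\operatorname{Im}\mathbf g$ is positive definite, so $\mathbf g$ has no real eigenvalue. With $p(z)=\sum_np_nz^n$ and real $x$,

$$\operatorname{Im}G_j=\frac12\int_{-\beta}^{\beta}W(iq)\,|p(e^{iq})|^2dq .\tag{3.2}$$

Outside the cone put $u=\cos q$. Summing the geometric series gives

$$\Omega=i+\int W(t)\Big[\frac{\sinh t}{\cosh t-u}-1\Big]dt,\qquad \frac{d\Omega}{du}=\int_{\cos\beta}^\infty\frac{W\,dv}{(v-u)^2},\quad v=\cosh t.$$

For $\parallel$ the weight is positive, so $\Omega$ decreases strictly on $\beta<q<\pi$. For $\perp$ the weight changes sign once, from positive to negative, at $v_0=\cosh\beta$. Therefore $(v_0-u)^2\,d\Omega/du$ increases strictly with $u$, and it tends to $+\infty$ as $u\to\cos\beta$.

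The shape of the band is thus decided by the curvature $\Omega''=\Omega''(\pi)=-2\sum_{n\ge1}(-1)^nn^2g_n$, an Abel sum. With $h=\beta/2$,

$$\Omega''_\parallel=\frac6{\beta^3}\big[\ln(2\cos h)+h\tan h\big],\qquad
\Omega''_\perp=\frac3{\beta^3}\Big[\frac{h^2}{\cos^2h}-h\tan h-\ln(2\cos h)\Big].\tag{3.3}$$

The last bracket has derivative $h(1+2h\tan h)/\cos^2h>0$. It vanishes only at $\beta_c\approx0.4828\pi$, the value found in [7,8]. For $\beta>\beta_c$ the transverse band decreases from $+\infty$. For $\beta<\beta_c$ it falls from $+\infty$ to a single minimum and then rises to $\Omega(\pi)$.

We call a real $x$ *regular* if it differs from $\Omega(\pi)$, from this minimum, and, for $\parallel$, from $\Omega(\beta)$. For regular $x$, the function $m$ has $d\le2$ pairs of simple zeros on the unit circle. These are the guided waves. From each pair we select the outgoing one,

$$\zeta_s=e^{iq_s},\qquad v_s=\frac{dm}{dq}(q_s)>0,\qquad s=1,\dots,d .$$

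### 3.2. Exact equations for the two ends

Let $\mathcal C$ be the unit circle with small detours that pass outside $e^{i\beta}$ and the $\zeta_s$, and inside their inverses. We choose it invariant under $z\to1/z$. Since $m(1/z)=m(z)$, the function $\ln m$ is single valued on $\mathcal C$. We fix it by $-\pi<\arg m(1)<0$. The Wiener-Hopf factor

$$\varphi(z)=\exp\Big[\frac1{4\pi i}\oint_{\mathcal C}\ln m(w)\,\frac{w+z}{w-z}\,\frac{dw}w\Big]\tag{3.4}$$

is analytic and nonzero inside $\mathcal C$ and continues across it. By the Plemelj formula, $\varphi(z)\varphi(1/z)=m(z)$. Define

$$\frac1{\varphi(z)}=\sum_{n\ge0}c_nz^n,\qquad S_j=\sum_{n=0}^{j-1}c_n^2,\qquad G_\infty=\oint_{\mathcal C}\frac{dz}{2\pi i\,z\,m(z)} .$$

Here $S_j$ and $G_\infty$ are the diagonal Green functions of the semi-infinite [3] and the infinite chain.

With $d\mu=dz/(2\pi i\,z\,\varphi(1/z))$ we have $c_n=\oint z^nd\mu$. For $w$ inside $\mathcal C$ put

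$$\ell_j(w)=\oint\frac{z^j\,d\mu}{1-wz}=w^{-j}\Big[\frac1{\varphi(w)}-\sum_{n<j}c_nw^n\Big],\qquad \ell_\sigma=\ell_j+\sigma\ell_{j'},\quad\sigma=\pm1,\tag{3.5}$$

$$(Kf)(w)=\oint\frac{z^{N+1}\varphi(z)f(z)}{1-wz}\,d\mu,\qquad \langle f,\tilde f\rangle=\oint z^{N+1}\varphi f\tilde f\,d\mu .$$

The operator $K$ is symmetric with respect to this bilinear form.

Equation (2.2) says that

$$m(z)p(z)=z^j+A(1/z)+z^{N+1}B(z),\tag{3.6}$$

where the power series $A$ and $B$ collect the fields beyond the two ends. Since $z^{N+1}B=-Ep+\text{polynomial}$, the function $B$ is analytic inside and on $\mathcal C$. By reflection, so is $A$. Put $a=A/\varphi$ and $b=B/\varphi$. Division by $\varphi(1/z)$ gives

$$\varphi(z)p(z)=\frac{z^j+z^{N+1}\varphi(z)b(z)}{\varphi(1/z)}+a(1/z).$$

Integrate this over $\mathcal C$ against $dz/(2\pi i\,z(1-wz))$. The left side gives zero, because $p(0)=0$. The last term gives $a(w)$, by the residue at $z=1/w$ outside $\mathcal C$. Hence $a=-\ell_j-Kb$, and by reflection $b=-\ell_{j'}-Ka$. The combinations $f_\sigma=-(a+\sigma b)$ therefore obey

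$$(1+\sigma K)f_\sigma=\ell_\sigma ,\tag{3.7}$$

and (3.6) becomes

$$p(z)=\frac{z^j}{m(z)}+\frac{a(1/z)}{\varphi(z)}+\frac{z^{N+1}b(z)}{\varphi(1/z)} .\tag{3.8}$$

The coefficient of $z^j$ in (3.8) is

$$G_j=G_\infty-\tfrac12\sum_\sigma\oint(z^j+\sigma z^{j'})f_\sigma\,d\mu .$$

Insert $f_\sigma=\ell_\sigma-\sigma Kf_\sigma$, and use $\oint z^j\ell_j\,d\mu=G_\infty-S_j$, which follows from (3.5). We arrive at the exact formula

$$G_j=S_j+S_{j'}-G_\infty+\sum_{\sigma=\pm1}\frac\sigma2\langle\ell_\sigma,f_\sigma\rangle .\tag{3.9}$$

The derivation also applies to complex $x$ that is not an eigenvalue of $\mathbf g$. It needs only a factor $\varphi$ with the stated properties.

### 3.3. Guided and radiative contributions

Write $d\mu=\varphi(z)\,dz/(2\pi i\,z\,m(z))$. For regular $x$, the function $m$ stays away from zero near the branch points. So there is $\rho<1$ such that the cut annulus $\rho\le|z|\le1$, banks included, contains no zeros besides the $\zeta_s^{\pm1}$. Contracting $\mathcal C$ replaces $\mu$ by a finite measure on

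$$\Lambda=\{\zeta_s\}\cup e^{i\beta}[\rho,1]\cup\{|z|=\rho\}.$$

It consists of point masses $\mu_s=i\varphi(\zeta_s)/v_s$ and a continuous part $\mu_c$.

On the cut, $z=e^{-t}$ with $t=\varsigma-i\beta$, $\varsigma>0$. By (3.1) the density there is $\varphi W\,dt/(m_+m_-)$, where $m_\pm$ are the values on the two banks. It is $O(\varsigma)$ for $\parallel$ and $O(\ln^{-2}(2+1/\varsigma))$ for $\perp$. Integrate against $e^{-n\varsigma}$, splitting at $\varsigma=n^{-1/2}$ in the second case. The circle contributes only $O(\rho^n)$, so

$$\int|z|^n\,d|\mu_c|=O(\varepsilon_n),\qquad \varepsilon_n^\parallel=\frac1{n^2},\qquad\varepsilon_n^\perp=\frac1{n\ln^2(n+1)} .\tag{3.10}$$

Since $0<\beta<\pi$, the quantity $|1-wz|$ is bounded below on $\Lambda\times\Lambda$. The $\ell_j$ are therefore bounded on $\Lambda$ uniformly in $j$. In the supremum norm on $\Lambda$,

$$K=K_0+O(\varepsilon_N),\qquad (K_0f)(w)=\sum_s\frac{\kappa_sf(\zeta_s)}{1-w\zeta_s},\qquad\kappa_s=\frac{i\varphi(\zeta_s)^2}{v_s}\,\zeta_s^{N+1}.\tag{3.11}$$

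### 3.4. Reflection at an end

It remains to invert $1+\sigma K_0$ uniformly in $N$. Put $H_{st}=1/(1-\zeta_s\zeta_t)$, $\kappa=\operatorname{diag}(\kappa_s)$ and $\lambda_s=|\kappa_s|$. We show that the reflection matrix $\sqrt{\lambda_s}\,H_{st}\sqrt{\lambda_t}$, which is independent of $N$, has norm less than one.

Shrink the detours in (3.4). Because $v_s>0$, those at the zeros pass through $\operatorname{Im}m<0$. At the branch points $\arg m$ is continuous. Hence $-\pi\le\arg m(q)\le0$, and

$$\Phi(z)=\frac{i\varphi(z)}{\overline{\varphi(\bar z)}}=i\exp\Big[\frac i{2\pi}\int_{-\pi}^\pi\arg m(q)\,\frac{e^{iq}+z}{e^{iq}-z}\,dq\Big]\tag{3.12}$$

has positive real part in the unit disc. Near $1/\zeta_s$ the factorization gives $\varphi(z)\simeq-iv_s(1-\zeta_sz)/\varphi(\zeta_s)$. Therefore

$$\Phi\simeq\frac{1-\zeta_sz}{\lambda_s}\ \text{ near }1/\zeta_s,\qquad \Phi\simeq\frac{\lambda_s}{1-z/\zeta_s}\ \text{ near }\zeta_s .$$

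By the Herglotz representation there is a positive measure $\nu$ on the unit circle with

$$\frac{\Phi(z)+\overline{\Phi(z')}}{1-z\bar z'}=\int\frac{d\nu(w)}{(1-z\bar w)(1-\bar z'w)} .$$

It has mass $\lambda_s$ at $\zeta_s$ and a positive density in the light cone.

Let $z\to1/\zeta_s$ and $z'\to1/\zeta_t$ radially, with $|z|=|z'|$. The left side tends to $\delta_{st}/\lambda_s$. Fatou's lemma gives, for any vector $y\ne0$,

$$\sum_s\frac{|y_s|^2}{\lambda_s}\ \ge\ \sum_t\lambda_t\Big|\sum_sy_s\overline{H_{st}}\Big|^2+\int_{\rm cone}\Big|\sum_s\frac{y_s}{1-\bar\zeta_s\bar w}\Big|^2d\nu .$$

The last term is strictly positive, which proves the assertion.

The matrix $H\kappa$ is similar, through $\operatorname{diag}\sqrt{\lambda_s}$, to the reflection matrix times a diagonal unitary matrix. So $(1+\sigma H\kappa)^{-1}$ and $(1+\sigma K_0)^{-1}$ are bounded uniformly in $N$. By (3.11), the same holds for $(1+\sigma K)^{-1}$ when $N$ is large.

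For a single guided wave $\zeta_1=e^{iq_1}$ we have $\beta<q_1<\pi$ and

$$H\kappa=r\zeta_1^{N+1},\qquad r=\frac{i\varphi(\zeta_1)^2}{v_1(1-\zeta_1^2)} .$$

In this case $\arg m$ equals $\eta-\pi$ in the cone, $-\pi$ for $\beta<|q|<q_1$, and $0$ beyond. Here

$$\eta(q)=\arg[\Omega(q)-x]\in(0,\pi).$$

The constant $-\pi$ on $|q|<q_1$, together with the prefactor $i$, contributes $i\zeta_1^{-1}(1-\zeta_1z)/(1-z/\zeta_1)$ to (3.12). Reading off the residue at $\zeta_1$, we find

$$|r|=\frac{\lambda_1}{2\sin q_1}=\exp\Big[-\frac{\sin q_1}{\pi}\int_0^\beta\frac{\eta(q)\,dq}{\cos q-\cos q_1}\Big].\tag{3.13}$$

## 4. LIFETIME AND FREQUENCY SHIFT

### 4.1. An atom at an arbitrary site

Let $x$ be regular, and let $\mathbf l_\sigma$ be the vector with the $d$ components $\ell_\sigma(\zeta_s)$. By Sections 3.3 and 3.4, replacing $K$ by $K_0$ and dropping $\mu_c$ in the last term of (3.9) costs $O(\varepsilon_N)$. Thus, **uniformly for $1\le j\le N$**,

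$$\boxed{\,G_j=S_j+S_{j'}-G_\infty+\sum_{\sigma=\pm1}\frac\sigma2\,\mathbf l_\sigma^{T}(\kappa^{-1}+\sigma H)^{-1}\mathbf l_\sigma+O(\varepsilon_N)\,}\tag{4.1}$$

The matrices are at most $2\times2$, and every quantity is given explicitly by (3.4) and (3.5). The sum is absent if $d=0$.

To carry the estimate over to (2.3) we need a positive lower bound for $\operatorname{Im}G_j$. By (3.7), $A$ and $B$ are bounded uniformly in $N$ and $j$ on a fixed complex neighbourhood of $[0,1]$.

Suppose that $\operatorname{Im}G_j\to0$ along a sequence with $N\to\infty$. By symmetry we may take $j\le j'$. Then (3.2) and (3.6) give

$$1+z^{-j}A(1/z)+z^{j'}B(z)\to0$$

in mean square on an arc around $z=1$. Pass to a subsequence on which $A$ and $B$ converge locally uniformly and $j$ is either constant or tends to infinity. The third term tends weakly to zero.

- If $j\to\infty$, the second term also tends weakly to zero, which is impossible.
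- If $j$ is constant, the limit of $A$ obeys $1+w^jA(w)\equiv0$, which fails at $w=0$.

So $\operatorname{Im}G_j$ is bounded below. Moreover $G_j$ is bounded, by (4.1) and $S_j=G_\infty-\int z^j\ell_j\,d\mu$. Consequently (4.1) and (2.3) give both $\tau_j/\tau_0$ and $\Delta_j\tau_0$ with uniform error $O(\varepsilon_N)$.

For the end atom the result is particularly simple. Let

$$\mathcal G=\varphi(0)^2=\exp\int_{-\pi}^{\pi}\ln m(q)\,\frac{dq}{2\pi}.$$

If $d=0$, then $X_1=x-\mathcal G+O(\varepsilon_N)$. The end atom sees the geometric mean of $m$, while an atom in the middle sees the harmonic mean $1/G_\infty$.

If $d=1$, put $y=r\zeta_1^{N+1}$. Up to $O(\varepsilon_N)$ we have

$$\ell_N(\zeta_1)=\frac{y}{\zeta_1\varphi(\zeta_1)},\qquad S_N-G_\infty=-(1-\zeta_1^2)\,\ell_N(\zeta_1)^2 .$$

Then (4.1) reduces to $c_0^2-(1-\zeta_1^2)[\ell_N(\zeta_1)-y\ell_1(\zeta_1)]^2/(1-y^2)$. By (3.5) the bracket equals $yc_0/\zeta_1$. Hence

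$$X_1=x-\mathcal G\,\frac{1-r^2\zeta_1^{2N+2}}{1-r^2\zeta_1^{2N}}+O(\varepsilon_N).\tag{4.2}$$

This has no limit as $N\to\infty$. The far end keeps acting on the emitter, and the semi-infinite solution is not approached.

### 4.2. The edge of the Brillouin zone

The strongest effect occurs near $x=\Omega(\pi)$, which was excluded above. Assume $\Omega''\neq0$ and write

$$x=\Omega(\zeta)=\Omega(\pi)+\tfrac12\Omega''\chi^2+O(\chi^4),\qquad\zeta=-e^{-i\chi}.$$

Here $\chi$ is complex, and $N|\chi|$ is bounded by an arbitrary fixed constant.

By Section 3.1, at $x=\Omega(\pi)$ there is no other guided wave if $\Omega''>0$. If $\Omega''<0$ there is exactly one, $\zeta_1=e^{iq_1}$. In this subsection $\eta$, $q_1$ and $r$ refer to $x=\Omega(\pi)$.

**Separation of the edge wave.** Let $\mathcal C$ pass through $-1$ without a detour. The divided difference

$$\tilde m(z)=\frac{m(z)}{(1-\zeta z)(1-\zeta/z)}$$

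is analytic in $(z,\zeta)$ and nonzero on $\mathcal C$. At $\chi=0$ it has the value $\tilde m(-1)=-\Omega''/2$. Let $\psi$ be its factor (3.4), which is analytic in $\zeta$.

For $|\zeta|<1$, Section 3.2 applies with $\varphi=(1-\zeta z)\psi$. The measure $\mu$ has the point mass $\mu_0=1/\psi(1/\zeta)$ at $\zeta$. We denote the remainder of the measure, and the corresponding operator and form, by a prime.

The primed quantities are analytic in $\chi$ and obey (3.10). The sign pattern leading to (3.13) is unchanged, so $|r|<1$. Also $\zeta_1^N$ varies only by $O(N\chi^2)=O(1/N)$. Hence $R_\sigma=(1+\sigma K')^{-1}$ is uniformly bounded.

Put

$$e(w)=\frac1{1-\zeta w},\qquad y=\zeta^{N+1}\frac{\psi(\zeta)}{\psi(1/\zeta)},\qquad Q_\sigma=\langle e,R_\sigma e\rangle' .$$

The weight of the point $\zeta$ in $K$ is $(1-\zeta^2)y$. On the primed support, (3.7) gives $f_\sigma=R_\sigma[\ell_\sigma-\sigma(1-\zeta^2)yf_\sigma(\zeta)e]$. Substituting this into (3.7) at $w=\zeta$ yields

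$$\langle\ell_\sigma,f_\sigma\rangle=\langle\ell_\sigma,R_\sigma\ell_\sigma\rangle'+\frac{(1-\zeta^2)\,y}{Y_\sigma}\big[\ell_\sigma(\zeta)-\sigma\langle e,R_\sigma\ell_\sigma\rangle'\big]^2,\qquad Y_\sigma=1+\sigma y-(1-\zeta^2)yQ_\sigma .\tag{4.3}$$

Both sides of (3.9) are meromorphic in $\chi$, so (3.9) with (4.3) holds in the whole disc considered. Uniformly in $j$ we have

$$S_j=O(N),\qquad G_\infty=O(1/|\chi|),\qquad \ell_j(\zeta)=\frac{\mu_0\zeta^j}{1-\zeta^2}+O(1),$$

and $\ell_j=O(1)$ on the primed support.

**Position of the poles.** For $\chi\ne0$, poles of $G_j$ can arise only from zeros of $Y_\sigma$. Expanding in $\chi$,

$$Y_\sigma=1+\sigma(-1)^{N+1}\exp\big[-i\chi(N+1+D_\sigma)+O(N^{-2})\big],\qquad D_\sigma=\Big[-2\frac{\psi'(-1)}{\psi(-1)}+2\sigma Q_\sigma\Big]_{\chi=0},$$

where $\psi'$ is the derivative of $\psi$. By Rouché's theorem the zeros are simple and lie at

$$\chi_\xi=\frac{\pi\xi}{N+1+D_\sigma}+O(N^{-3}),\qquad\sigma=(-1)^{N+\xi},\tag{4.4}$$

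with integer $\xi$. The zero with $\xi=0$ is exactly $\chi=0$. It corresponds to real $x$ and so is no pole. Since $x$ is even in $\chi$, we need only $\xi\ge1$. We call the corresponding values $x_\xi$.

At such a zero, up to relative errors $O(1/N)$,

$$\sigma y=\sigma\zeta^{N+1}=-1,\quad \frac{dY_\sigma}{d\chi}=iN,\quad\mu_0^2=-\frac2{\Omega''},\quad1-\zeta^2=2i\chi,\quad\frac{dx}{d\chi}=\Omega''\chi .$$

So (4.3) gives for the residue of $G_j$ at $x_\xi$

$$Z_j=\frac2N\sin^2\frac{\pi\xi j}{N+1}+O(N^{-2}).\tag{4.5}$$

The sum $\sum_jZ_j=1+O(1/N)$ is the residue of $\operatorname{tr}(x-\mathbf g)^{-1}$ and must be an integer. For large $N$, therefore, $x_\xi$ is a simple eigenvalue of $\mathbf g$. There are no others in this region.

**The widths.** From (4.4),

$$\operatorname{Im}x_\xi=-\pi^2\xi^2\,\Omega''\operatorname{Im}D_\sigma/N^3+O(N^{-4}).$$

Differentiation of (3.4) gives

$$-2\frac{\psi'(-1)}{\psi(-1)}=-\frac1\pi\int_0^\pi\ln\frac{\tilde m(q)}{\tilde m(\pi)}\,\frac{dq}{1+\cos q}.$$

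Define

$$I=\frac1\pi\int_0^\beta\frac{\arg[\Omega(q)-\Omega(\pi)]}{1+\cos q}\,dq .\tag{4.6}$$

If $\Omega''>0$, the imaginary part of the logarithm is $\eta$ in the cone and zero outside, and $Q_\sigma=O(\varepsilon_N)$. Hence $\operatorname{Im}D_\sigma=-I+O(\varepsilon_N)$.

If $\Omega''<0$, the imaginary part is $\eta-\pi$ in the cone, $-\pi$ up to $q_1$, and zero beyond. This contributes $T-I$, where $T=\tan(q_1/2)$. The second guided wave gives

$$Q_\sigma=-\frac{iTy_1}{1+\sigma y_1}+O(\varepsilon_N),\qquad y_1=r\zeta_1^{N+1}.$$

Adding the two contributions, we obtain for each fixed $\xi\ge1$ the width

$$\boxed{\;\frac{\Gamma_\xi}{\Gamma_h}=\frac{\pi^2\xi^2\,|\Omega''|}{N^3}\Big[J+O\Big(\frac1N\Big)\Big],\qquad
J=\begin{cases}I,&\Omega''>0,\\[4pt] \dfrac{T\,(1-|r|^2)}{|1+(-1)^{N+\xi}\,r\,e^{iq_1(N+1)}|^2}-I,&\Omega''<0.\end{cases}}\tag{4.7}$$

The first case covers $\parallel$ for all $\beta$, and $\perp$ for $\beta>\beta_c$. The second covers $\perp$ for $\beta<\beta_c$.

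In the second case $J$ oscillates with $N$ and has no limit. It nevertheless stays above a positive constant. To see this, substitute $s=\tan(q/2)$ in (4.6) and (3.13):

$$I=\int_0^{\tan(\beta/2)}\frac\eta\pi\,ds,\qquad-\frac12\ln|r|=\int_0^{\tan(\beta/2)}\frac\eta\pi\,\frac{T\,ds}{T^2-s^2}>\int_0^I\frac{T\,ds}{T^2-s^2}=\operatorname{artanh}\frac IT .$$

The inequality holds because $0<\eta/\pi<1$ and the weight increases with $s$. It follows that

$$J\ge T\,\frac{1-|r|}{1+|r|}-I>0.$$

At fixed $\beta\neq\beta_c$, interference with the second wave thus never changes the exponent of these modes.

As a check, insert formally the ideal waveguide, for which $\Omega=\sin\beta/(\cos\beta-\cos q)$ and $\eta=\pi$. Then $\Omega''I=\sin^2(\beta/2)/(2\cos^4(\beta/2))$, the coefficient found in [6].

**Small spacing.** Let $\beta\to0$. For $0\le q\le2\beta$ with $|q-\beta|\ge e^{-1/\beta}$, the real part of $\Omega(q)-\Omega(\pi)$ is asymptotic to $21\zeta_R(3)/(2\beta^3)$ for $\parallel$, and to $-21\zeta_R(3)/(4\beta^3)$ for $\perp$. The imaginary part is $O(1/\beta)$, and its integral over $(0,\beta)$ is $\pi$.

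- For $\parallel$ this gives $I\simeq\beta^3/(21\zeta_R(3))$, while $\Omega''\simeq6\ln2/\beta^3$.
- For $\perp$ it gives $q_1-\beta<e^{-1/\beta}$, and by (3.13) $r$ is exponentially small. So $J\simeq\pi^{-1}\int_0^\beta(\pi-\eta)\,dq/(1+\cos q)\simeq2\beta^3/(21\zeta_R(3))$, while $|\Omega''|\simeq3\ln2/\beta^3$.

For both polarizations, therefore,

$$|\Omega''|\,J\ \to\ \frac{2\ln2}{7\zeta_R(3)}\approx0.165 .\tag{4.8}$$

The sine ansatz, used in [9] for the free-space part of the width, gives $1/4$, as does the nearest-neighbour model [10]. For the true dipole chain this is too large by about one half. The sine is accurate in the interior, as (4.5) shows, but the radiation comes from the ends.

**The lifetime at resonance.** On the circle $|\chi-\chi_\xi|=1/N$ both $Y_\sigma$ are bounded away from zero. The estimates following (4.3) then give $G_j-Z_j/(x-x_\xi)=O(N)$ there. By the maximum principle this also holds inside.

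Tune the emitter to $x=\operatorname{Re}x_\xi$. Then $G_j=iZ_j/\operatorname{Im}x_\xi+O(N)$. For all sites at which the sine is bounded away from zero, (2.3) gives

$$\boxed{\;\frac{\tau_j}{\tau_0}=\frac{2N^2}{\pi^2\xi^2|\Omega''|J}\,\sin^2\frac{\pi\xi j}{N+1}\,\Big[1+O\Big(\frac1N\Big)\Big],\qquad\Delta_j=-\frac{x+O(N^{-3})}{2\tau_0}\;}\tag{4.9}$$

Here the influence of the ends extends over the whole chain.

### 4.3. The electrostatic limit

To compare with [1], let $\beta\to0$ at fixed $N$ and fixed $C=3/(2\beta^3x)\simeq\alpha/a_0^3$. Then $(x-\mathbf g)/x$ tends to the Toeplitz matrix $M$ with symbol

$$m_0(q)=1+2C'\sum_{n\ge1}\frac{\cos nq}{n^3},\qquad C'=C\ \ (\perp),\qquad C'=-2C\ \ (\parallel).$$

Assume $m_0>0$. The amplitude factors of [1] are $T_j=\sum_l(M^{-1})_{jl}$. Since $\operatorname{Im}g_n\to1$, equation (2.3) gives

$$\tau_0/\tau_j=\big[T_j/(M^{-1})_{jj}\big]^2.$$

For a positive symbol with absolutely summable coefficients, $M^{-1}$ converges strongly on $\ell^1$ to the half-line inverse as $N\to\infty$ (Baxter's theorem [11]). That inverse has entries $\sum_{n=1}^{\min(j,l)}c_{j-n}c_{l-n}$, with $c_n$ and $\mathcal G$ now formed from $m_0$. In this limit

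$$T_j=\frac{\sum_{n<j}c_n}{\sqrt{m_0(0)}},\qquad T_1=\frac1{\sqrt{\mathcal G\,m_0(0)}},\qquad\frac{\tau_0}{\tau_1}=\frac{\mathcal G}{m_0(0)} .\tag{4.10}$$

For $C=0.1$, the lowest order $\ln\mathcal G\approx-\zeta_R(6)C^2$ gives $T_1^\perp\approx0.902$, the numerical value in Table 1 of [1].

Two formulas of [1] need amendment. The relation $T^\parallel=-2T^\perp$, which already fails at $C=0$, should read $T^\parallel(C)=T^\perp(-2C)$. Also, the rate contains the factor $(M^{-1})_{jj}^{-2}$, which removes the host polarizability from the site of the emitter.

## 5. ANGULAR DISTRIBUTION OF THE EMITTED PHOTONS

Let the direction $\mathbf s$ make an angle $\theta$ with the axis of increasing $j$. Let $\mathbf u_\perp+\mathbf u_\parallel$ be the unit dipole of the emitter. Adding the far fields of all dipoles gives the emission rate per solid angle,

$$\frac3{8\pi\tau_0}\big|\mathbf s\times(F^\perp\mathbf u_\perp+F^\parallel\mathbf u_\parallel)\big|^2,\qquad F=\frac{p(z)}{G_j},\quad z=e^{-i\beta\cos\theta}.\tag{5.1}$$

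The function $p(z)$ is given exactly by (3.8), with $a=-(f_++f_-)/2$ and $b=-(f_+-f_-)/2$.

Let $x$ be regular and let $\theta$ lie in a closed subinterval of $(0,\pi)$. The points $w=z^{\pm1}$ then stay away from $1/\Lambda$. So (3.7) and (3.11) give, uniformly in $j$ and $\theta$,

$$f_\sigma(w)=\ell_\sigma(w)-\sigma\sum_s\frac{[(\kappa^{-1}+\sigma H)^{-1}\mathbf l_\sigma]_s}{1-w\zeta_s}+O(\varepsilon_N).\tag{5.2}$$

Since $|G_j|$ is bounded below, this determines (5.1) with error $O(\varepsilon_N)$.

For an end atom without guided waves, (3.5) and (3.8) reduce it to

$$|F|=\Big|\frac{\varphi(0)}{\varphi(e^{-i\beta\cos\theta})}\Big|+O(\varepsilon_N).\tag{5.3}$$

For transverse dipoles, $\varphi(z)=m(z)/\varphi(1/z)$ diverges logarithmically as $\theta\to0$. The limiting pattern therefore vanishes like $\ln^{-2}(1/\theta)$ in the direction pointing along the chain, and it stays finite in the opposite direction. It is thus not a rotated dipole pattern of the kind obtained in [1].

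## 6. CONCLUDING REMARKS

The lifetime, shift and radiation pattern at every site of a long finite chain follow from the single function (3.4) and a matrix of size at most two. The same function fixes the reflection of guided waves at the ends and the coefficient of the subradiant $N^{-3}$ law.

The results hold for linearly polarizable host atoms with spacing below half a wavelength, and for a weakly coupled emitter. The last condition becomes more demanding as $N$ grows, especially in (4.9).

The constants in the error terms depend on $\beta$, and on $x$ or $\xi$. They are not claimed to be uniform as $\beta\to0$. In particular, (4.8) takes $N\to\infty$ first, whereas (4.10) takes $\beta\to0$ first. We have not treated the interior minimum of the transverse band, the frequency $x=\Omega^\parallel(\beta)$, or the transverse band edge at $\beta=\beta_c$, where the widths are expected to scale as $N^{-5}$ [7].
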